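# A short proof of Gaussian subordination for the Beurling–Selberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro, Littmann and Vaaler found the best $L^1$ approximation, minorant and majorant of given exponential type for $e^{-\pi\lambda x^2}$. We prove all three results by one elementary computation. The ratio of the interpolation series to the Gaussian tends to $1$ as $\lambda\to0$, and its derivative in $\lambda$ factors into terms of known sign. We also give a short proof of their subordination theorems in full generality.

## 1. The theorem and its earlier proofs

Write $e(x)=e^{2\pi ix}$ and $\hat f(t)=\int_{\mathbb R} f(x)e(-xt)\,dx$. Let $\mathcal E_\tau$ be the space of entire functions of exponential type at most $\tau$. Sums without a stated range are over $\mathbb Z$. For $\lambda>0$ put
$$G_\lambda(x)=e^{-\pi\lambda x^2},\qquad a_n=n+\tfrac12,$$
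so that $\hat G_\lambda=\lambda^{-1/2}G_{1/\lambda}$. Define
$$
\begin{aligned}
K_\lambda(z)&=\frac{\cos\pi z}{\pi}\sum_n(-1)^{n+1}\frac{G_\lambda(a_n)}{z-a_n},\\
L_\lambda(z)&=\Big(\frac{\cos\pi z}{\pi}\Big)^2\sum_n\Big\{\frac{G_\lambda(a_n)}{(z-a_n)^2}+\frac{G_\lambda'(a_n)}{z-a_n}\Big\},\\
M_\lambda(z)&=\Big(\frac{\sin\pi z}{\pi}\Big)^2\sum_n\Big\{\frac{G_\lambda(n)}{(z-n)^2}+\frac{G_\lambda'(n)}{z-n}\Big\}.
\end{aligned}
$$
The coefficients are absolutely summable, and both $|\sin\zeta|$ and $|\sin\zeta/\zeta|$ are at most $e^{|\operatorname{Im}\zeta|}$. Hence $K_\lambda\in\mathcal E_\pi$ and $L_\lambda,M_\lambda\in\mathcal E_{2\pi}$.

**Theorem 1** ([CLV, Theorems 1–3]). *Let $\lambda>0$.*

**(K)** *On $\mathbb R$, the function $G_\lambda-K_\lambda$ has the sign of $\cos\pi x$. Every $F\in\mathcal E_\pi$ satisfies*
$$\|G_\lambda-F\|_1\ge\frac1\pi\sum_n\frac{(-1)^n}{a_n}\hat G_\lambda(a_n),$$
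*with equality if and only if $F=K_\lambda$.*

**(L)** *On $\mathbb R$, $L_\lambda\le G_\lambda$. Every $F\in\mathcal E_{2\pi}$ with $F\le G_\lambda$ on $\mathbb R$ satisfies $\int_{\mathbb R} F\le\sum_nG_\lambda(a_n)$, with equality if and only if $F=L_\lambda$.*

**(M)** *On $\mathbb R$, $M_\lambda\ge G_\lambda$. Every $F\in\mathcal E_{2\pi}$ with $F\ge G_\lambda$ on $\mathbb R$ satisfies $\int_{\mathbb R} F\ge\sum_nG_\lambda(n)$, with equality if and only if $F=M_\lambda$.*

By termwise integration and Poisson summation, the three constants are those written in [CLV] as
$$\lambda^{-1/2}\int_{-1/2}^{1/2}\theta_1(u,i/\lambda)\,du,\qquad\lambda^{-1/2}\theta_2(0,i/\lambda),\qquad\lambda^{-1/2}\theta_3(0,i/\lambda).$$
The other main result of [CLV] allows the parameter $\lambda$ to be integrated against a measure. It is Theorem 4 below.

### Earlier proofs

The difficulty in Theorem 1 is the sign of the error. Once that is known, optimality and uniqueness follow by a classical argument. I know of three approaches.

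1. The proof in [CLV] represents divided differences of the Gaussian by double integrals over quadrants. It sums these over the nodes, folds the results into integrals of theta functions, and uses the zeros and extrema of those functions.
2. Littmann [L] had earlier constructed one-sided extremals for the Gaussian from a general representation of entire interpolants. Carneiro and Littmann [CL] later gave a proof of the one-sided results that they describe as substantially simpler than [CLV]. It builds the interpolants from Laplace representations of reciprocals of Laguerre–Pólya functions, using the sign, support and growth of the associated frequency functions. Littmann and Spanier [LS] treat the two-sided problem in a related weighted setting.
3. Cohn and de Courcy-Ireland [CdC] construct minorants as limits of Hermite interpolation polynomials in the variable $x^2$. They note that their technique reproves (L) and (M). The sign is then easy, and the work lies in showing that the limit exists, is bandlimited and is integrable.

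### What is new

The new contribution is the argument of Section 2, which differentiates the explicit series in $\lambda$. The poles then cancel, because $(x^2-y^2)/(x-y)=x+y$. This treats the three cases together and gives the sign and integrability of the error at once.

Beyond calculus, Section 2 uses only the partial fraction expansions
$$\frac{\pi}{\cos\pi x}=2\sum_{n\ge0}\frac{(-1)^na_n}{a_n^2-x^2},\qquad \frac{\pi^2}{\sin^2\pi x}=\sum_n\frac1{(x-n)^2},\tag{1}$$
and Poisson's formula for Schwartz functions,
$$\sum_n\phi(n+c)\,e\big(-(n+c)t\big)=\sum_k\hat\phi(t+k)\,e(kc).\tag{2}$$
It needs no double or contour integrals, theta product formulas, frequency functions or polynomial approximants. There is also no auxiliary entire function to construct, estimate and identify with the series.

The resulting error formula (3) has the form familiar from the Laguerre–Pólya method, so I claim novelty only for its derivation. Approaches 2 and 3 also handle unequally spaced nodes, which are not considered here or in [CLV].

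Section 4 contains a second simplification. One pointwise bound and dominated convergence replace the repeated use of Fatou's lemma in [CLV]. Section 3 is classical and is included for completeness.

## 2. The sign of the error

Let $S_\lambda$ be one of the three series. Attach to it a set of nodes, a function $w$ and a linear functional $T$:

| $S_\lambda$ | nodes | $w(x)$ | $T\phi$ |
|---|---|---|---|
| $K_\lambda$ | $\mathbb Z+\frac12$ | $\pi^{-1}\cos\pi x$ | $\sum_n(-1)^{n+1}\phi(a_n)$ |
| $L_\lambda$ | $\mathbb Z+\frac12$ | $\pi^{-2}\cos^2\pi x$ | $\sum_n\phi'(a_n)$ |
| $M_\lambda$ | $\mathbb Z$ | $\pi^{-2}\sin^2\pi x$ | $\sum_n\phi'(n)$ |

In each case $T$ annihilates even Schwartz functions. With $T$ acting in the variable $y$, the definition of the series reads
$$S_\lambda(x)=w(x)\,T\Big[\frac{G_\lambda(y)}{x-y}\Big].$$
Put $b(\lambda)=T[\,yG_\lambda(y)\,]$.

**Proposition 2.** *For all real $x$,*
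$$S_\lambda(x)-G_\lambda(x)=\pi w(x)\int_0^\lambda b(\mu)\,e^{-\pi(\lambda-\mu)x^2}\,d\mu.\tag{3}$$
*The function $b$ is bounded on $(0,\lambda]$. It is negative in cases K and L, and positive in case M.*

*Proof.* Fix a real $x$ that is not a node.

**Step 1: the derivative.** Gaussian decay permits termwise differentiation for $\lambda>0$. Since $TG_\lambda=0$,
$$
\begin{aligned}
\frac{\partial}{\partial\lambda}\frac{S_\lambda(x)}{G_\lambda(x)}
&=w(x)\,T\Big[\frac{\partial}{\partial\lambda}\frac{e^{\pi\lambda(x^2-y^2)}}{x-y}\Big]\\
&=\pi w(x)\,e^{\pi\lambda x^2}\,T\big[(x+y)G_\lambda(y)\big]
=\pi w(x)\,e^{\pi\lambda x^2}\,b(\lambda).
\end{aligned}\tag{4}
$$

**Step 2: the initial value.** Pairing each node $a$ with $-a$ writes $S_\lambda(x)/w(x)$ as
$$2\sum_{n\ge0}\frac{(-1)^na_nG_\lambda(a_n)}{a_n^2-x^2}\quad\text{(K)},\qquad
\sum_{\text{nodes }a}\Big\{\frac{G_\lambda(a)}{(x-a)^2}+\frac{aG_\lambda'(a)}{x^2-a^2}\Big\}\quad\text{(L, M)}.$$
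Both series converge uniformly in $\lambda\ge0$. The first alternates, and once $a_n>|x|$ its terms decrease in modulus and are at most $a_n/(a_n^2-x^2)$. The terms of the second are $O_x(a^{-2})$, because $G_\lambda(a)\le1$ and $|aG_\lambda'(a)|\le1$. We may therefore let $\lambda\to0$ term by term, and (1) gives $S_\lambda(x)\to1$.

**Step 3: the sign of $b$.** By definition,
$$b_K(\lambda)=-2\sum_{n\ge0}(-1)^na_ne^{-\pi\lambda a_n^2},\qquad b_L(\lambda)=\sum_n(1-2\pi\lambda a_n^2)\,e^{-\pi\lambda a_n^2}.$$
Both are negative for $\lambda\ge1$. In the first series, which alternates, the ratio of consecutive moduli is at most $3e^{-2\pi}<1$. In the second, every term is negative because $2\pi a_n^2\ge\pi/2>1$.

The function $\phi(y)=yG_\lambda(y)$ has $\hat\phi(t)=-i\lambda^{-3/2}\,tG_{1/\lambda}(t)$. Apply (2) to $\phi$ with $c=t=\frac12$, and to $\phi'$ with $t=0$ and $c=\frac12$ or $0$. This gives
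$$
\begin{aligned}
b_K(\lambda)&=\lambda^{-3/2}\,b_K(1/\lambda),\\
b_L(\lambda)&=4\pi\lambda^{-3/2}\sum_{k\ge1}(-1)^kk^2e^{-\pi k^2/\lambda},\\
b_M(\lambda)&=4\pi\lambda^{-3/2}\sum_{k\ge1}k^2e^{-\pi k^2/\lambda}.
\end{aligned}
$$
Hence $b_K<0$ and $b_M>0$ for all $\lambda$. For $\lambda\le1$ the ratio of consecutive moduli in the middle series is at most $4e^{-3\pi}<1$, so $b_L<0$ there too. These formulas also show that $b(\lambda)\to0$ as $\lambda\to0$. Being continuous, $b$ is bounded on bounded intervals.

Now integrate (4) over $(0,\lambda)$, using Step 2, and multiply by $G_\lambda(x)$. This proves (3) off the nodes, and continuity extends it to the nodes. ∎

Formula (3) gives all three sign assertions of Theorem 1, and shows that $S_\lambda=G_\lambda$ at the nodes. It also gives $S_\lambda(x)-G_\lambda(x)=O_\lambda(x^{-2})$, so $S_\lambda$ is integrable.

## 3. Optimality and uniqueness

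The argument here is the standard one; compare [GV] and [V]. We state it so that it also serves in Section 4. We use the Paley–Wiener theorem in two forms (see [B, Chapter 6] and [H, Theorem 7.3.1]):

* If $H\in\mathcal E_{2\pi\delta}$ is integrable on $\mathbb R$, then $\hat H(t)=0$ for $|t|\ge\delta$.
* A tempered distribution whose Fourier transform is supported in $[-\delta,\delta]$ is given by a function in $\mathcal E_{2\pi\delta}$.

For $H$ as in the first statement, formula (2) holds for both $H$ and $H'$, with absolute convergence. To see this, take a Schwartz function $\psi$ with $\hat\psi=1$ on $[-\delta,\delta]$. Then $H=H*\psi$ and $H'=H*\psi'$, and Fubini's theorem reduces the claim to (2) for $\psi$ and $\psi'$.

Fix one of the cases K, L, M. Call a real function $g$ *regular* if it is continuous on $\mathbb R\setminus\{0\}$, is also differentiable there in cases L and M, and is also continuous at $0$ in case M. Say that a real entire function $f$ *fits* $g$ if $g-f\in L^1(\mathbb R)$, $f=g$ at the nodes, and for real $x\ne0$:

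* in case K, $(g(x)-f(x))\cos\pi x\ge0$, with $f\in\mathcal E_\pi$;
* in case L, $f(x)\le g(x)$, with $f\in\mathcal E_{2\pi}$;
* in case M, $f(x)\ge g(x)$, with $f\in\mathcal E_{2\pi}$.

The origin is omitted only because $g(0)$ is arbitrary in cases K and L. In those cases the inequality extends to $0$ whenever $g(0)\ge\liminf_{x\to0}g(x)$.

**Lemma 3.** *Suppose $g$ is regular and $f$ fits $g$. Then $f$ is the unique minimizer of $\|g-F\|_1$ among all $F\in\mathcal E_\pi$ in case K, among the minorants of $g$ in $\mathcal E_{2\pi}$ in case L, and among the majorants of $g$ in $\mathcal E_{2\pi}$ in case M.*

*Proof.* Let $F$ be a competitor with $\|g-F\|_1<\infty$, and put $H=f-F\in L^1(\mathbb R)$.

*Cases L and M.* Write the nodes as $\mathbb Z+c$. At the nodes $H=g-F$, which is nonnegative in case L and nonpositive in case M. Formula (2) with $t=0$ gives $\int H=\sum_nH(n+c)$, and so
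$$\|g-F\|_1-\|g-f\|_1=\sum_n|H(n+c)|\ge0.$$
Suppose equality holds. Then $H$ vanishes at every node. At a nonzero node both $f$ and $F$ touch $g$ from one side, so $H'$ vanishes there. Formula (2) gives $\sum_nH'(n+c)=0$, so $H'$ also vanishes at $0$ when $0$ is a node. For $0<t<1$, formula (2) for $H$ and $H'$ now reads
$$\hat H(t)+e(-c)\hat H(t-1)=0,\qquad t\hat H(t)+(t-1)e(-c)\hat H(t-1)=0.$$
Thus $\hat H(t)=\hat H(t-1)=0$, and $H=0$.

*Case K.* The square wave $s(x)=\operatorname{sgn}\cos\pi x$ has the Fourier series $\frac1\pi\sum_n\frac{(-1)^n}{a_n}e(-a_nx)$, whose symmetric partial sums converge boundedly. Hence, summing symmetrically,
$$\int s\phi=\frac1\pi\sum_n\frac{(-1)^n}{a_n}\hat\phi(a_n)\qquad(\phi\in L^1(\mathbb R)).\tag{5}$$
In particular $\int sH=0$, and therefore
$$\|g-F\|_1\ge\operatorname{Re}\int s\,(g-F)=\int s\,(g-f)=\|g-f\|_1.$$
Equality forces $s\,(g-F)\ge0$ almost everywhere. By continuity $g-F$ then vanishes at every $a_n$, and hence so does $H$. Formula (2) with $c=\frac12$ gives $\hat H(t)=0$ for $|t|<\frac12$, so $H=0$. ∎

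**Proof of Theorem 1.** By Proposition 2, $S_\lambda$ fits $G_\lambda$. By Lemma 3 it is the unique extremal function. It remains to compute the extremal values. Formula (2) and the equality at the nodes give
$$\int L_\lambda=\sum_nG_\lambda(a_n),\qquad\int M_\lambda=\sum_nG_\lambda(n).$$
Finally $\|G_\lambda-K_\lambda\|_1=\int s\,(G_\lambda-K_\lambda)$. Since $\hat K_\lambda(a_n)=0$ for every $n$, formula (5) gives the stated value. ∎

## 4. Subordination

The next theorem contains the three distribution theorems [CLV, Theorems 14–16]. Their decay assumptions on the family are replaced by integrability. By Proposition 2 it applies to the family $g_\lambda=G_\lambda$, $f_\lambda=S_\lambda$, which is the case called Gaussian subordination.

**Theorem 4.** *Fix one of the three cases. Put $\delta=\frac12$ in case K and $\delta=1$ otherwise. Let $\nu$ be a nonnegative Borel measure on an interval $I$.*

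*For each $\lambda\in I$, let $g_\lambda$ be a real, even, continuous, integrable function whose Fourier transform is nonnegative and nonincreasing on $[0,\infty)$, and let $f_\lambda$ fit $g_\lambda$. Assume that $D_\lambda(x)=g_\lambda(x)-f_\lambda(x)$ is jointly measurable and that*
$$\int_I\|D_\lambda\|_1\,d\nu(\lambda)<\infty.$$
*Let $g$ be a regular function that defines a tempered distribution, and suppose that*
$$\hat g(t)=\int_I\hat g_\lambda(t)\,d\nu(\lambda)\qquad\text{as distributions on }\{|t|>\delta\}.$$
*Then some $f$ fits $g$. It is the unique extremal function for $g$ in the sense of Lemma 3, and*
$$\|g-f\|_1=\int_I\|D_\lambda\|_1\,d\nu(\lambda).$$

*Proof.* The construction of $f$ is that of [CLV]. Parameters with $D_\lambda\equiv0$ contribute nothing, and after discarding them $\nu$ is $\sigma$-finite. Put
$$d(x)=\int_ID_\lambda(x)\,d\nu(\lambda).$$
For fixed $x$ the integrand does not change sign, so $\|d\|_1=\int_I\|D_\lambda\|_1\,d\nu$. Since $\hat f_\lambda(t)=0$ for $|t|\ge\delta$, Fubini's theorem gives $\hat d=\hat g$ on $\{|t|>\delta\}$. By the Paley–Wiener theorem, $g-d$ agrees almost everywhere with a real entire function $f\in\mathcal E_{2\pi\delta}$.

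Thus $g-f$ has the stated norm, and by continuity it has the required sign at every $x\ne0$. By Lemma 3, it remains only to prove that $f=g$ at the nodes. In case K this follows from the sign condition.

In cases L and M, fix $\lambda$ and write $m=\|D_\lambda\|_1$. We claim that
$$|D_\lambda(x)|\le\frac{3m}{|\sin\pi x|}\quad\text{(L)},\qquad|D_\lambda(x)|\le2m\quad\text{(M)}.\tag{6}$$
For $k\ge1$ put $\gamma_k=\hat g_\lambda(k)=\hat D_\lambda(\pm k)$, so that $m\ge\gamma_1\ge\gamma_2\ge\dots\ge0$. The periodization $P(x)=\sum_n|D_\lambda(x+n)|$ has the Abel means
$$P_r(x)=m\pm2\sum_{k\ge1}r^k\gamma_k\cos2\pi kx\qquad(0<r<1),$$
with the plus sign in case L and the minus sign in case M. These are convolutions of $P$ with the Poisson kernel. They are therefore nonnegative and tend to $P$ in $L^1(\mathbb R/\mathbb Z)$ as $r\to1$.

* In case M, the inequality $P_r(0)\ge0$ says that $2\sum_{k\ge1} r^k\gamma_k\le m$. Hence $P_r\le2m$.
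* In case L, the numbers $r^k\gamma_k$ decrease and $\big|\sum_{k=1}^N\cos2\pi kx\big|\le1/|\sin\pi x|$. Summation by parts gives $P_r(x)\le m+2\gamma_1/|\sin\pi x|\le3m/|\sin\pi x|$.

The same bounds hold almost everywhere for $P$. Since $|D_\lambda|\le P$ and $D_\lambda$ is continuous, (6) follows.

By (6) and dominated convergence, $d$ is continuous on $\mathbb R\setminus\mathbb Z$ in case L and on $\mathbb R$ in case M. So is $g-f$. The two functions agree almost everywhere, so they agree at every node. There $d=0$, because every $D_\lambda$ vanishes at the nodes. ∎

## References

[B] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[CL] E. Carneiro and F. Littmann, *Extremal functions in de Branges and Euclidean spaces II*, Amer. J. Math. 139 (2017); arXiv:1508.02436.

[CLV] E. Carneiro, F. Littmann and J. D. Vaaler, *Gaussian subordination for the Beurling–Selberg extremal problem*, Trans. Amer. Math. Soc. 365 (2013), 3493–3534; arXiv:1008.4969. Theorem numbers refer to the arXiv version.

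[CdC] H. Cohn and M. de Courcy-Ireland, *The Gaussian core model in high dimensions*, Duke Math. J. 167 (2018); arXiv:1603.09684.

[GV] S. W. Graham and J. D. Vaaler, *A class of extremal functions for the Fourier transform*, Trans. Amer. Math. Soc. 265 (1981), 283–302.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[L] F. Littmann, *Interpolation and approximation by entire functions*, in Approximation Theory XII: San Antonio 2007, Nashboro Press, 2008.

[LS] F. Littmann and M. Spanier, *Extremal signatures*, Constr. Approx. 47 (2018).

[V] J. D. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985), 183–216.
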